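\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=\normalfont(\roman*)}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Curve attractors and realizability of critically fixed anti-Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a critically fixed anti-Thurston map is equivalent to an
anti-rational map if and only if it has a finite global curve attractor. This
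adds a dynamical criterion to the classification of Geyer and Hlushchanka and
settles their decreasing complexity conjecture. More generally, every
critically fixed anti-Thurston map has a curve attractor that is finite modulo
the mapping class group of its degree one pieces, and a curve of complexity $L$
reaches this attractor after $O(\log^2L)$ pullbacks. We also show that, for an
arbitrary postcritically finite rational or anti-rational map, the existence of
a finite global curve attractor does not depend on the marked set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
An \emph{anti-Thurston map} is an orientation-reversing postcritically finite
branched covering $f\colon S^2\to S^2$ of degree at least $2$. It is
\emph{critically fixed} if it fixes its critical set $C_f$ pointwise. Geyer and
Hlushchanka \cite[Thms.~1 and~2]{GH} classified these maps by plane graphs with
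additional gluing data, and they determined which of them are equivalent to
anti-rational maps. The anti-rational maps were classified independently by
Lodge, Luo, and Mukherjee \cite{LLM}.

The classification leaves open how these maps act on curves. A postcritically
finite map has a \emph{finite global curve attractor} (FGCA) if one finite set
of homotopy classes contains all sufficiently deep pullbacks of each simple
closed curve. Pilgrim conjectured that every postcritically finite rational map
has an FGCA, apart from Latt\`es examples; see \cite{Pi}. This is known for
polynomials \cite{BLMW}, with an exponential rate \cite{WZ}, for critically
fixed rational maps \cite{Hl}, for maps with four postcritical points
\cite{BDP}, and for certain gluings of polynomials \cite{Wu}. Kahn and Park
\cite{KP} have a partial result in the general case.

For critically fixed anti-rational maps, the problem is posed in
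\cite[Conj.~11.3]{GH} as the \emph{decreasing complexity conjecture}. It is
solved there when every edge of the reduced Tischler graph borders a face with
at most three sides \cite[Thm.~4]{GH}. Applied to the second iterate,
\cite{BLMW} and \cite{BDP} also cover anti-polynomials and maps with four
critical points. None of these three results applies when the graph is, for
instance, a cube or a dodecahedron.

We solve the problem for all the maps classified in \cite{GH}, including the
obstructed ones. The bijections of \cite{GH} serve as our starting point. We
strengthen the realizability criterion that comes with them, and we remove the
hypothesis from \cite[Thm.~4]{GH}.

\subsection{Attractors for critically fixed anti-Thurston maps}
Up to isotopy, a critically fixed anti-Thurston map is a \emph{multi-Schottky
map}. Such a map preserves a plane graph $M$ with vertex set $C_f$, and it maps
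each multiply connected face of $M$ homeomorphically onto itself; see
Section~\ref{sec:review}. Write $\gamma\cdot M$ for the geometric intersection
number of a curve $\gamma$ with $M$. Let $\cH$ be the group of
orientation-preserving homeomorphisms of $S^2$ that fix $M$ pointwise. It acts
on homotopy classes of curves through the mapping class groups of the multiply
connected faces. In particular, it acts trivially if $M$ is connected.

\begin{thmintro}\label{thm:1}
Let $f$ be a multi-Schottky map with graph $M$. There are a finite set $\cN$ of
homotopy classes of curves and a constant $C>0$ with the following property. If
$\gamma\subset S^2\setminus C_f$ is a simple closed curve and
\[
  n\ge C\log^2(2+\gamma\cdot M),
\]
then the class of every component of $f^{-n}(\gamma)$ lies in $\cH\cdot\cN$.
\end{thmintro}

The constant $C$ comes from a compactness argument and is not explicit. We do
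not know whether $\log^2$ can be replaced by $\log$.

\subsection{Realizability}
When $M$ is disconnected, the group $\cH$ cannot be dropped from
Theorem~\ref{thm:1}. This leads to our main result.

\begin{thmintro}\label{thm:2}
For a critically fixed anti-Thurston map $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is combinatorially equivalent to an anti-rational map;
\item $f$ is combinatorially equivalent to the Schottky map of an unobstructed
  reduced topological Tischler graph;
\item $f$ has a finite global curve attractor.
\end{enumerate}
\end{thmintro}

The equivalence of (i) and (ii) is from \cite{GH}. The implication
(i)$\Rightarrow$(iii) is the decreasing complexity conjecture. For Schottky
maps, its converse is stated without proof in \cite[Sec.~11.1]{GH}.

\subsection{Marked maps}
The FGCA conjecture is formulated in \cite[Conj.~11.2]{GH} with extra marked
points allowed. Our last theorem shows that they make no difference. It does not
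require the map to be critically fixed.

\begin{thmintro}\label{thm:3}
Let $g$ be a postcritically finite rational or anti-rational map of degree at
least $2$ with postcritical set $P$, and let $Q\supseteq P$ be a finite set with
$g(Q)\subseteq Q$. Then $(g,Q)$ has an FGCA if and only if $(g,P)$ does.
\end{thmintro}

The closest earlier result is due to Smith \cite{Sm}, who treated the case
$\#P\le3$ and $\#Q=4$.

\subsection{Methods}
As in \cite{Hl,GH}, we start from the fact that the intersection number with an
invariant graph does not increase under pullback. We then study sequences of
curves for which it hardly decreases. The term \emph{tight} for such sequences
is borrowed from \cite{BDP}. Limits of curves in the space of measured foliations
were applied to the attractor problem in \cite{KP}. The plan of first confining
most of a curve to spirals in a few annuli, and then unwinding many of the lifted
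spirals, was carried out for polynomials by Wang and Zhang \cite{WZ}.

We prove the first step by an area count for crowns. In the second step, a
strand that leaves an annulus may wander through other preimages of that annulus
before it returns. To deal with this, we pull back until there are many more
strands than intersections with $M$ outside the annuli. Most of the arcs that
join the strands then miss $M$, and the lifts of such arcs can be controlled
(Lemma~\ref{lem:both-ends}). This waiting time accounts for one of the two
logarithms in Theorem~\ref{thm:1}.

\subsection{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:review} contain background on laminations
and on multi-Schottky maps. Section~\ref{sec:pullbacks} collects elementary
lifting lemmas. We show in Section~\ref{sec:tight} that tight sequences do not
exist, and we deduce Theorems~\ref{thm:1} and~\ref{thm:2} in
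Section~\ref{sec:attractors}. Theorem~\ref{thm:3} is proved, independently of the
rest, in Section~\ref{sec:marked}. Section~\ref{sec:appl} gives applications and
examples.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Curves}
Let $f\colon S^2\to S^2$ be a branched covering, and let $Q$ be a finite
forward-invariant set containing its critical values. A \emph{curve} is an
unoriented simple closed curve in $S^2\setminus Q$, possibly null-homotopic or
peripheral. Its \emph{class} is its free homotopy class in $S^2\setminus Q$.
Homotopic curves are isotopic rel.\ $Q$; see \cite{FM} for this and for other
standard facts about surfaces.

A \emph{pullback} of $\gamma$ is a component $\gamma'$ of $f^{-1}(\gamma)$, and
its \emph{degree} is that of the covering $\gamma'\to\gamma$. Isotopies rel.\ $Q$
lift to isotopies rel.\ $f^{-1}(Q)$, so the classes and degrees of the pullbacks
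depend only on the class of $\gamma$. We say that $(f,Q)$ \emph{has an FGCA} if
there is a finite set $\cN$ of classes such that, for every curve $\gamma$ and
all large $n$, the classes of all pullbacks of $\gamma$ under $f^n$ belong to
$\cN$. If $Q$ is not mentioned, it is the postcritical set.

\subsection{Laminations}
Let $X$ be a complete planar hyperbolic surface of finite type whose ends are
funnels. All laminations are geodesic and compact. We use the following standard
facts; see \cite{Bo,CEG,CB}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Let $\gamma_k$ be simple closed geodesics of length $O(L_k)$,
  where $L_k\to\infty$. Then a subsequence of $\gamma_k/L_k$ converges to a
  measured lamination $\lambda$, in the weak$^*$ topology for measures on the
  space of geodesics of $\HH$. Along this subsequence,
  $i(\gamma_k,\beta)/L_k\to i(\lambda,\beta)$ for each closed geodesic $\beta$.
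\item\label{L2} The support of a measured lamination is a finite disjoint union
  of minimal laminations, and so is every lamination without isolated leaves. In
  a minimal lamination every half-leaf is dense.
\item\label{L3} A minimal lamination $\Lambda$ that is not a closed geodesic has
  no isolated leaves. It lies in the interior of a compact connected subsurface
  $S(\Lambda)$ with geodesic boundary such that $S(\Lambda)\setminus\Lambda$
  consists of finitely many ideal polygons and of one \emph{crown} for each
  boundary curve. A crown is an annulus bounded by a closed geodesic and by a
  cycle of $q\ge1$ leaves, with consecutive ends asymptotic. It has $q$
  \emph{spikes} and area $q\pi$.
\item\label{L4} A simple closed geodesic $\beta$ has a collar such that every
  other simple closed geodesic meets this collar, and each thinner one, only in
  arcs that join the two boundary circles and cross $\beta$ once.
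\end{enumerate}

\section{Review of multi-Schottky maps}\label{sec:review}

An \emph{unobstructed reduced topological Tischler graph} is a connected plane
graph in which all vertices have degree at least $3$, all faces are Jordan
domains, and no two faces have more than one edge in common. Edges are understood
to be open arcs. The next statement is what we need from
\cite[Thms.~1 and~2; Secs.~7 and~10]{GH}.

\begin{theorem}[Geyer--Hlushchanka]\label{thm:model}
Every critically fixed anti-Thurston map is isotopic, relative to its critical
set $Q$, to a map $f$ that admits a plane graph $M$ with vertex set $Q$ and the
following properties.
\begin{enumerate}
\item Each component of $M$ is obtained from an unobstructed reduced topological
  Tischler graph by doubling some edges. The new digons are the \emph{Levy faces}
  of the component, and each of them contains further vertices of $M$. Its other
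  faces are called \emph{regular}. The regular faces of the components are
  exactly the simply connected faces of $M$. Each boundary component of a
  multiply connected face of $M$ is the boundary of a Levy face.
\item The map $f|_M$ is an involution. It fixes the vertices and the undoubled
  edges pointwise, and it exchanges the two copies of each doubled edge.
\item The closure of each multiply connected face is mapped homeomorphically onto
  itself.
\item If $F$ is a regular face of a component, then $f$ is injective on
  $\overline F$. The complement of $f(F)$ is the union of $\overline F$ and the
  closed Levy faces of that component that have an edge in common with $F$.
\end{enumerate}
The map is equivalent to an anti-rational map if and only if $M$ is connected.
\end{theorem}

We call $f$ a \emph{multi-Schottky map} with graph $M$. If $M$ is connected, then
no edge is doubled, and $f$ is the \emph{Schottky map} of $M$.

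Until the end of Section~\ref{sec:attractors}, we fix such $f$, $M$, and $Q$, and
we put $d=\deg f$ and $X=S^2\setminus Q$. By (ii), for every $Z\subseteq S^2$ and
$n\ge0$,
\begin{equation}\label{eq:homeo}
  f^n\colon M\cap f^{-n}(Z)\to M\cap Z\quad\text{is a homeomorphism.}
\end{equation}
For every face $F$ of $M$, the map $f$ is injective on $\overline F$, and
$\partial f(F)=f(\partial F)\subseteq M$. Every edge has different faces on its
two sides, and at least one of them is regular.

\begin{lemma}\label{lem:two-edges}
Suppose that the interior of a path $\alpha$ lies in a regular face $F$ and that
its endpoints lie on two different edges. Then no lift of $\alpha$ under $f$ has
both endpoints on $M$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the two edges, and let $T$ be the Tischler graph from which
their component is obtained. They come from different edges of $T$, because $F$
borders at most one copy of a doubled edge. The interior of a lift lies in a face
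$F'$ whose image meets $F$. By Theorem~\ref{thm:model}(iii) and~(iv), $F'$ is
regular and $F'\neq F$. If both endpoints of the lift were on $M$, then
$\partial F'$ would contain $f(e_1)$ and $f(e_2)$. So $F$ and $F'$ would
correspond to faces of $T$ with two common edges, which is impossible.
\end{proof}

\section{Pullbacks of curves}\label{sec:pullbacks}

If $\#Q\le3$, then $M$ is connected and there are only finitely many classes of
curves, so Theorems~\ref{thm:1} and~\ref{thm:2} are clear. Assume that $\#Q\ge4$.

We give $X$ a complete hyperbolic metric with funnel ends in which the edges of
$M$ are geodesics with pairwise distinct ideal endpoints. To obtain it, delete a
small disk around each vertex, identify the resulting surface with the
compactification of a hyperbolic surface with funnels, and straighten the edges
relative to their endpoints. We write $\ell(\gamma)$ for the length of the
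geodesic homotopic to $\gamma$.

\subsection{Complexity}
The \emph{complexity} $\gamma\cdot M$ is the least number of times that a loop
freely homotopic to $\gamma$ in $X$ meets $M$. The loop need not be simple.

A \emph{backtrack} is a path that has its interior in a face, has both endpoints
on one edge $e$, and is homotopic in $X$, relative to its endpoints, to a path in
$e$. If a loop that crosses $M$ transversely contains a backtrack, then pushing
the backtrack across $e$ removes two crossings. The lifts of the edges cut $\HH$
into regions whose adjacency graph is a tree. Hence a transverse path without
backtracks lifts to a path that meets no lifted edge twice. It follows that a
transverse loop without backtracks, such as a closed geodesic, realizes its
complexity.

Let $\Sigma_n(\gamma)$ be the sum of the complexities of the components of
$f^{-n}(\gamma)$. Applying \eqref{eq:homeo} to a representative of each
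component that realizes its complexity, we obtain
\begin{equation}\label{eq:monotone}
  \gamma\cdot M=\Sigma_0(\gamma)\ge\Sigma_1(\gamma)\ge\Sigma_2(\gamma)\ge\cdots.
\end{equation}

\begin{lemma}\label{lem:normalize}
The following statements hold.
\begin{enumerate}
\item $\Sigma_n(h(\gamma))=\Sigma_n(\gamma)$ for all $h\in\cH$ and $n\ge0$.
\item There is $C_0>0$ such that every curve $\gamma$ that is not null-homotopic
  satisfies $\ell(h(\gamma))\le C_0(1+\gamma\cdot M)$ for some $h\in\cH$.
\end{enumerate}
In particular, the classes of complexity less than a given number form finitely
many $\cH$-orbits.
\end{lemma}

\begin{proof}
(i) An element $h\in\cH$ preserves complexity and maps each face to itself. So it
preserves $f(\overline F)$ for every face $F$. The maps
$(f|_{\overline F})^{-1}\circ h\circ f|_{\overline F}$ therefore fit together to
an element $h'\in\cH$ with $f\circ h'=h\circ f$. Thus
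$f^{-1}(h(\gamma))=h'(f^{-1}(\gamma))$, and (i) follows by induction.

(ii) Take $\gamma$ geodesic. The curves that miss $M$ form finitely many
$\cH$-orbits of classes, so assume that $M$ cuts $\gamma$ into $\gamma\cdot M>0$
arcs. Consider these arcs up to isotopies of their faces that keep each endpoint
on its edge. A regular face carries finitely many classes of arcs. The closure
$\overline Y$ of a multiply connected face is a compact surface. By the change of
coordinates principle \cite[Sec.~1.3]{FM}, it carries only finitely many systems
of disjoint, pairwise non-isotopic arcs, up to such isotopies and up to
homeomorphisms that fix $\partial Y$ pointwise.

So for a suitable $h\in\cH$, all arcs of $h(\gamma)$ belong to a fixed finite
list of classes. Slide their endpoints to a base point chosen on each edge. This
makes $h(\gamma)$ homotopic to a concatenation of $\gamma\cdot M$ paths from a
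finite list, and (ii) follows. The last assertion holds because $X$ has finitely
many closed geodesics of bounded length.
\end{proof}

\subsection{Lifting lemmas}

\begin{lemma}\label{lem:degree-one}
Let $\gamma$ be a curve.
\begin{enumerate}
\item If $n\ge\gamma\cdot M$ and $\gamma'$ is a pullback of $\gamma$ under $f^n$
  of degree one, then $\gamma'\cdot M=0$.
\item If $\gamma\cdot M=0$, then all pullbacks of $\gamma$ under $f$ have degree
  one, and all but at most one of them are null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:monotone}, it suffices to show that a degree one pullback
$\gamma'$ under $f$ has smaller complexity than $\gamma$ whenever
$\gamma\cdot M>0$. Take $\gamma$ geodesic. It crosses some regular face in an arc
that joins two different edges. By Lemma~\ref{lem:two-edges}, one endpoint of
this arc has its unique preimage in $\gamma'$ outside $M$. As $f(M)=M$, we get
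$\#(\gamma'\cap M)<\#(\gamma\cap M)$.

(ii) We may assume that $\gamma$ misses $M$. Each pullback then lies in a face,
and $f$ is injective on faces. So all degrees are one, and each face contains at
most one pullback. A pullback in a regular face is null-homotopic. A multiply
connected face contains a pullback only if it contains $\gamma$.
\end{proof}

\begin{lemma}\label{lem:both-ends}
Let $A\subset X$ be a closed annulus such that exactly one component $A'$ of
$f^{-1}(A)$ meets $M$. Let $a$ be a path that misses $M$ and has both endpoints
in $A$. If a lift $a'$ of $a$ under $f$ starts in $A'$, then it ends in $A'$.
\end{lemma}

\begin{proof}
The lift $a'$ lies in a face $F$. Let $q'$ be its terminal point. The connected
set $A'$ meets both $F$ and $M$, so it meets $\partial F$. Hence $A$ meets
$\partial f(F)$. Follow a path in $A$ from $f(q')$ until it first reaches
$\partial f(F)$. This path lies in $f(\overline F)$, and its image under
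$(f|_{\overline F})^{-1}$ joins $q'$ to $\partial F$ inside $f^{-1}(A)$. So the
component of $f^{-1}(A)$ containing $q'$ meets $M$ and must be $A'$.
\end{proof}

\section{Tight sequences}\label{sec:tight}

\begin{definition}
A sequence of simple closed geodesics $\gamma_k$ with complexities
$L_k=\gamma_k\cdot M\to\infty$ is \emph{tight} if $\gamma_k/L_k$ converges to a
measured lamination $\lambda$ and
\[
  \Sigma_{n_k}(\gamma_k)/L_k\to1,\qquad\text{where }n_k=\lfloor2\log_2L_k\rfloor.
\]
\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{thm:no-tight}
There are no tight sequences.
\end{theorem}

Suppose that $(\gamma_k)$ is tight. By \eqref{eq:homeo}, the set
$f^{-n}(\gamma_k)$ crosses $M$ exactly $L_k$ times for every $n$. So
\eqref{eq:monotone} gives the following, uniformly in $n\le n_k$:
\begin{equation}\label{eq:tight}
  \text{a homotopy of $f^{-n}(\gamma_k)$ in $X$ can remove only $o(L_k)$
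  crossings with $M$.}
\end{equation}
The counting measures of the sets $\gamma_k\cap M$, divided by $L_k$, are
supported in the compact convex core of $X$. They converge weakly to the
transverse measure of $\lambda$ on $M$, which thus has mass $1$.

\subsection{Lifts of the limit lamination}

\begin{lemma}\label{lem:no-backtrack}
No lift under $f^n$, $n\ge0$, of a segment of a leaf of $\lambda$ is a backtrack.
\end{lemma}

\begin{proof}
Suppose that a segment $\eta$ of a leaf has a lift $\eta'$ under $f^n$ that is a
backtrack. The endpoints of $\eta$ lie on $M$. Lift $\eta$ to a segment in $\HH$
from a lifted edge $\tilde e_1$ to a lifted edge $\tilde e_2$. The geodesics that
cross both $\tilde e_1$ and $\tilde e_2$ form an open set of positive
$\lambda$-measure. So there is $w>0$ such that, for large $k$, at least $wL_k$
lifts of $\gamma_k$ belong to this set. Their segments from $\tilde e_1$ to
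$\tilde e_2$ project to paths in $\gamma_k$ with distinct initial points.

Each of these paths crosses the same edges as $\eta$, and it is homotopic to
$\eta$ by a homotopy that keeps every point in its edge or face. Lift this
homotopy by $f^n$, starting from $\eta'$. The lifted homotopy keeps every point in
its edge or face of the graph $f^{-n}(M)$, which contains $M$ as a subgraph. So it
ends in a backtrack of $f^{-n}(\gamma_k)$.

We obtain at least $wL_k/2$ distinct unoriented backtracks. Each meets at most two
others, so at least $wL_k/6$ of them are pairwise disjoint. Removing these
contradicts \eqref{eq:tight}.
\end{proof}

Let $\Lambda$ be a minimal component of the support of $\lambda$ that meets $M$.
If $\Lambda$ is not a closed geodesic, let $S(\Lambda)$ be as in \ref{L3}.
Otherwise, let $S(\Lambda)$ be a closed collar as in \ref{L4}. We take these
collars pairwise disjoint and so thin that $M$ meets them only in arcs that cross
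the core. We also choose their widths so that no $\gamma_k$ passes through an
endpoint of such an arc.

In both cases, $M\cap S(\Lambda)$ consists of finitely many arcs, and each of them
meets $\Lambda$. In the first case, this holds because a crown contains no
geodesic arc that leaves its closed boundary curve and returns to it.

A \emph{piece of level $n$} over $\Lambda$ is a component $S$ of
$f^{-n}(S(\Lambda))$ that meets $M$. We equip $S$ with the metric pulled back by
$f^n$, and we put $\Lambda_S=S\cap f^{-n}(\Lambda)$. By \eqref{eq:homeo}, the arcs
of $M\cap S$ are geodesic, and each of them crosses $\Lambda_S$.

The lamination $\Lambda_S$ is minimal. This is clear if $\Lambda$ is closed.
Otherwise, $\Lambda_S$ has no isolated leaves, so it is a finite disjoint union of
minimal laminations. Its complementary regions in $S$ are ideal polygons and
crowns. Asymptotic leaves belong to the same minimal component, so each region
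borders just one component. Since $S$ is connected, there is only one component.

By \eqref{eq:homeo}, every piece of level $n+1$ covers a piece of level $n$, and
every piece of level $n$ is covered by one. So the number of pieces over $\Lambda$
is non-decreasing in $n$. It is at most the number of arcs of $M\cap S(\Lambda)$.
Hence there is $n_0$, independent of $k$, such that each piece $S$ of level
$n\ge n_0$ is covered by exactly one piece of level $n+1$. We call that piece the
\emph{successor} of $S$.

\begin{lemma}\label{lem:successor}
The successor $S'$ of a piece $S$ covers $S$ with degree at least $2$.
\end{lemma}

\begin{proof}
As $\Lambda_S$ is minimal and crosses $M$, one of its leaves has a segment
$\alpha$ that runs through a regular face from boundary to boundary. By
Lemma~\ref{lem:no-backtrack}, its endpoints lie on different edges. Each endpoint
has a preimage on $M$, and this preimage lies in $S'$, because no other component
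of $f^{-1}(S)$ meets $M$. If the degree were one, the lift of $\alpha$ to $S'$
would have both endpoints on $M$. This contradicts Lemma~\ref{lem:two-edges}.
\end{proof}

\begin{proposition}\label{prop:closed}
Every minimal component $\Lambda$ of the support of $\lambda$ that meets $M$ is a
closed geodesic.
\end{proposition}

\begin{proof}
Suppose not. Choose $n\ge n_0$ at least as large as the complexity of each
boundary curve of $S(\Lambda)$, and let $S$ be a piece of level $n$ over
$\Lambda$. It is a planar surface, with $b$ boundary curves say, so its area is
$2\pi(b-2)$. If each of its $b$ crowns had two or more spikes, the area would be
at least $2\pi b$. Hence some crown has exactly one spike. This crown covers a
crown of $S(\Lambda)$ with degree one. By Lemma~\ref{lem:degree-one}(i), its
closed boundary curve $\kappa$ has complexity $0$.

By Lemmas~\ref{lem:degree-one}(ii) and~\ref{lem:successor}, the successor $S'$ has
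at least two boundary curves over $\kappa$, all of degree one. One of them, say
$\kappa'$, is null-homotopic in $X$. The crown of $S'$ at $\kappa'$ again has
exactly one spike, formed by the two ends of a single leaf $l$.

These ends are asymptotic to each other and dense in $\Lambda_{S'}$, and
$\Lambda_{S'}$ crosses $M$. So a short arc $s$ of some edge cuts across the spike.
Let $\eta$ be the segment of $l$ between the endpoints of $s$. The loop
$\eta\cup s$ is homotopic to $\kappa'$ through the crown, so it is null-homotopic
in $X$. Therefore a lift of $\eta$ to the universal cover of $X$ meets one lifted
edge twice, and $\eta$ contains a backtrack. This contradicts
Lemma~\ref{lem:no-backtrack}.
\end{proof}

\subsection{Spirals around closed leaves}

\begin{proof}[Proof of Theorem~\ref{thm:no-tight}]
By Proposition~\ref{prop:closed}, all pieces are annuli, and the pieces of a given
level are pairwise disjoint. For a piece $A$ of level $n$, call the components of
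$M\cap A$ its \emph{rungs} and the components of $f^{-n}(\gamma_k)\cap A$ its
\emph{strands}. Rungs and strands are arcs that join the two boundary circles of
$A$. Let $I(A)$ be the number of strands; it depends on $k$.

By \eqref{eq:homeo}, the total number $r\ge1$ of rungs is the same at every level.
In particular, each level has at most $r$ pieces. There is $w\in(0,1)$ such that
the following hold for large $k$.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Each rung of level $n$ contains at least $wL_k$ points of
  $f^{-n}(\gamma_k)$.
\item\label{b} The number of points of $f^{-n}(\gamma_k)\cap M$ outside the pieces
  of level $n$ does not depend on $n$ and is $o(L_k)$.
\item\label{c} The pieces $A$ of level $n_0$ satisfy $1\le I(A)=o(L_k)$.
\item\label{d} If $A'$ is the successor of $A$, then $2I(A)\le I(A')\le dI(A)$.
\end{enumerate}
Indeed, the transverse measure of $\lambda$ on $M$ consists of one atom in the
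interior of each rung of level $0$. Together with \eqref{eq:homeo}, this gives
\ref{a} and \ref{b}. The collar of a closed leaf $\beta$ has $i(\gamma_k,\beta)$
strands, and $i(\lambda,\beta)=0$. So \ref{c} follows from \ref{L1} and \ref{a}.
Finally, \ref{d} follows from Lemma~\ref{lem:successor}.

Put
\[
  m=r+1\qquad\text{and}\qquad\varepsilon=\frac{w}{3r\,d^{m+1}}.
\]
Let $k$ be large and write $L=L_k$. Let $n\ge n_0$ be the first level at which
some piece has at least $\varepsilon L$ strands. By \ref{c} and \ref{d}, we have
$n_0<n\le n_0+\lceil\log_2L\rceil$. Hence $n+m\le n_k$, and
\begin{equation}\label{eq:upper}
  I(A)\le d\varepsilon L\quad\text{for all pieces $A$ of level $n$.}
\end{equation}

A \emph{connection} is an arc of $f^{-n}(\gamma_k)$ that has its endpoints on
pieces of level $n$ and is otherwise disjoint from these pieces. Each endpoint of
a strand is an endpoint of exactly one connection, and it does not lie on $M$.

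\begin{claim}\label{claim:1}
There are a piece $A$ of level $n$ and a boundary circle $B$ of $A$ such that at
least $I(A)/8$ connections miss $M$ and have both endpoints on $B$.
\end{claim}

Start with a piece $A$ that has at least $\varepsilon L$ strands and with one of
its boundary circles $B$. Let $D$ be the component of $S^2\setminus A$ bounded by
$B$. Suppose that fewer than $I(A)/4$ connections have both endpoints on $B$. Then
more than $I(A)/2$ connections lead from $B$ to other pieces, all of which lie in
$D$. Some piece $A^*\subset D$ receives at least $I(A)/(2r)$ of them, on its
boundary circle facing $A$. So $I(A^*)\ge I(A)/(2r)$. Replace $A$ by $A^*$, and
replace $B$ by the other boundary circle of $A^*$.

The new disk $D$ contains fewer pieces than the old one, so the procedure stops
within $r$ steps. At that point, $I(A)\ge(2r)^{-r}\varepsilon L$, and at least
$I(A)/4$ connections have both endpoints on $B$. By \ref{b}, only $o(L)$
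connections meet $M$. This proves the claim for large $k$.

\smallskip
Let $A_j$ be the $j$-th successor of $A$, and let $B_j$ be its boundary circle
over $B$.

\begin{claim}\label{claim:2}
Each connection $a$ as in Claim~\ref{claim:1} has a lift $a^*$ under $f^m$ that
has both endpoints on $B_m$ and forms a null-homotopic curve together with an arc
$b^*\subset B_m$.
\end{claim}

By Lemma~\ref{lem:both-ends} and induction on $j$, a lift of $a$ under $f^j$ with
one endpoint on $B_j$ has both endpoints on $B_j$. For $j=r$, these lifts are
pairwise disjoint crosscuts of the component of $S^2\setminus A_r$ bounded by
$B_r$. Their endpoints are exactly the points of $B_r$ over the two endpoints of
$a$.

Take an innermost crosscut $a'$. Its endpoints bound an arc $b'\subset B_r$ that
contains no other such point. Hence $f^r$ maps $b'$ homeomorphically onto an arc
$b\subset B$, and $\kappa=a'\cup b'$ is a degree one pullback of the curve
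$a\cup b$ under $f^r$. Since $a$ misses $M$ and $B$ meets $M$ at most $r$ times,
we have $(a\cup b)\cdot M\le r$. So $\kappa\cdot M=0$ by
Lemma~\ref{lem:degree-one}(i).

By Lemma~\ref{lem:successor}, the arc $b'$ has at least two lifts in $B_m$. They
lie on different pullbacks of $\kappa$, because all pullbacks of $\kappa$ have
degree one. By Lemma~\ref{lem:degree-one}(ii), one of these two pullbacks is
null-homotopic. It is the required curve $a^*\cup b^*$.

\begin{claim}\label{claim:3}
Each strand of $A_m$ crosses $M$ at least $wL/(d^mI(A))-1$ times.
\end{claim}

Fix a rung of $A_m$, and orient all strands away from $B_m$. A geodesic arc in a
collar always crosses a given rung in the same direction, since in $\HH$ it
crosses each lift of that rung at most once. So the same is true for each strand
of $A_m$.

Any two strands are opposite sides of a quadrilateral in $A_m$ whose other two
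sides lie on the boundary circles. The rung enters and leaves this quadrilateral
alternately, so its algebraic intersection numbers with the two strands differ by
at most $1$. Hence the numbers of crossings also differ by at most $1$. The claim
now follows from \ref{a} and from $I(A_m)\le d^mI(A)$.

\smallskip
For each $a$ as in Claim~\ref{claim:1}, consider the subarc of
$f^{-(n+m)}(\gamma_k)$ that consists of $a^*$ and the two strands of $A_m$
attached to it. Distinct connections give disjoint subarcs. By
Claim~\ref{claim:2}, we can homotope $a^*$ to $b^*$. We can then push the subarc
across the quadrilateral between its two strands that contains $b^*$. The result
is an embedded arc of the other boundary circle of $A_m$, which crosses $M$ at
most $r$ times. These homotopies take place in $X$ and fix the endpoints of the
subarc.

By Claim~\ref{claim:3}, each such replacement removes at least
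\[
  2\Big(\frac{wL}{d^mI(A)}-1\Big)-r\ \ge\ \frac{2wL}{d^mI(A)}-3r\ \ge\
  \frac{wL}{d^mI(A)}
\]
crossings. The last inequality follows from \eqref{eq:upper} and the choice of
$\varepsilon$. There are at least $I(A)/8$ subarcs, so in total we remove at least
$wL/(8d^m)$ crossings. Since $n+m\le n_k$, and since $w$ and $m$ do not depend on
$k$, this contradicts \eqref{eq:tight}.
\end{proof}

\section{Global curve attractors and realizability}\label{sec:attractors}

\begin{proposition}\label{prop:decrease}
There are $\theta\in(0,1)$ and $N\ge2$ such that every curve $\gamma$ with
$L=\gamma\cdot M\ge N$ satisfies $\Sigma_n(\gamma)\le\theta L$ for all
$n\ge\lfloor2\log_2L\rfloor$.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq:monotone}, there are curves $\gamma_k$ with
$L_k=\gamma_k\cdot M\ge k$ and
$\Sigma_{\lfloor2\log_2L_k\rfloor}(\gamma_k)>(1-1/k)L_k$. By
Lemma~\ref{lem:normalize}, we may take them to be geodesics of length $O(L_k)$. By
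\ref{L1}, a subsequence is tight. This contradicts Theorem~\ref{thm:no-tight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Lemma~\ref{lem:normalize}, the classes of complexity less than $N$ form a set
$\cH\cdot\cN$ with $\cN$ finite. By \eqref{eq:monotone}, this set is closed under
pullback. Let $L=\gamma\cdot M\ge N$ and $p=\lfloor2\log_2L\rfloor$. By
Proposition~\ref{prop:decrease} and induction on $t$, every pullback of $\gamma$
under $f^{tp}$ has complexity less than $N$ or at most $\theta^tL$. For
$t=\lceil\log L/\log(1/\theta)\rceil$, we have $\theta^tL<N$ and $tp=O(\log^2L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Condition (iii) is invariant under isotopy, so we may assume that $f$ is a
multi-Schottky map. By Theorem~\ref{thm:model}, each of (i) and (ii) holds if and
only if $M$ is connected. If $M$ is connected, then $\cH$ acts trivially on
classes by the Alexander trick, and (iii) follows from Theorem~\ref{thm:1}.

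Suppose that $M$ is disconnected. Choose a multiply connected face $Y$ and two of
its boundary components, with vertices $v_1,v_1'$ and $v_2,v_2'$, respectively.
They belong to different components of $M$. For an arc $\alpha$ that joins $v_1$
to $v_2$ in $Y$, let $\delta_\alpha$ be the boundary of a thin disk neighborhood
of $\alpha$. Let $\mathcal D$ be the set of classes of all these curves.

The set $\mathcal D$ is infinite. Indeed, let $\beta\subset Y$ be a curve parallel
to the first boundary component. It separates $\{v_1,v_1'\}$ from $\{v_2,v_2'\}$,
while $\delta_\alpha$ separates $\{v_1,v_2\}$ from $\{v_1',v_2'\}$. So
$i(\beta,\delta_\alpha)>0$, and the powers of the Dehn twist about $\beta$ take
$\delta_\alpha$ to infinitely many elements of $\mathcal D$.

Put $\alpha'=(f|_{\overline Y})^{-1}(\alpha)$. We claim that $\delta_\alpha$ has a
pullback homotopic to $\delta_{\alpha'}$. View $f^{-1}(\alpha)$ as a graph whose
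edges are the lifts of $\alpha$. Its vertices other than $v_1$ and $v_2$ are not
fixed, hence not critical, so they are leaves. Every edge other than $\alpha'$
lies in a regular face. The boundary of that face lies in one component of $M$, so
the edge cannot join $v_1$ to $v_2$. Thus the component of $f^{-1}(\alpha)$
containing $\alpha'$ is a tree that meets $Q$ only in $v_1$ and $v_2$. The
pullback of $\delta_\alpha$ that surrounds this tree is homotopic to
$\delta_{\alpha'}$.

Since $f^2$ is the identity on $M$, there is a homeomorphism $h\in\cH$ that equals
$f^2$ on $\overline Y$ and is the identity elsewhere. By the claim,
$h^{-n}(\delta_\alpha)$ is homotopic to a pullback of $\delta_\alpha$ under
$f^{2n}$. Suppose that $\cN$ were a finite attractor, and choose $\#\cN+1$ elements
of $\mathcal D$. For large $n$, their images under $h^{-n}$ would be distinct
elements of $\cN$. This is impossible, so (iii) fails.
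\end{proof}

\section{Additional marked points}\label{sec:marked}

The proof of Theorem~\ref{thm:3} applies to isotopies the geometric series
estimate that is used to show that iterated monodromy groups of expanding maps are
contracting; compare \cite{Ne}.

We need one standard fact \cite[\S19]{Mi}. Let $g$ be a postcritically finite
rational map with postcritical set $P$, and let $\mathcal O$ be the complement of
its superattracting cycles. The orbifold metric on $\mathcal O$ induces the usual
topology and is smooth outside $P$. For every compact set $K\subset\CC\setminus P$,
there is $\rho<1$ such that each lift under $g^n$ of a path of length $\ell$ in $K$
has length at most $\rho^n\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If $(g,Q)$ has an FGCA, then forgetting $Q\setminus P$ gives one for $(g,P)$.
Conversely, assume that $(g,P)$ has an FGCA. Passing from $g$ to $g^2$ changes
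neither $P$ nor the existence of an FGCA for a given marked set. So we may assume
that $g$ is rational.

Let $Z$ be the set of periodic points in $Q\setminus P$. Then
$Q\subseteq g^{-m}(P\cup Z)$ for some $m$. So the class of a curve rel.\ $P\cup Z$
determines the classes rel.\ $Q$ of its pullbacks under $g^m$. It therefore
suffices to treat the case $Q=P\cup Z$.

Call an isotopy $(\phi_t)$ of $\CC$ \emph{admissible} if it starts at the identity,
is piecewise smooth, and is the identity on a neighborhood of $P$. Its \emph{size}
is the supremum of the orbifold lengths of the tracks $t\mapsto\phi_t(x)$,
$x\notin P$. Sizes are finite and subadditive under concatenation. The lift of an
admissible isotopy under $g^n$ is admissible, and its size tends to $0$
exponentially as $n\to\infty$. Two smooth curves that are homotopic in
$\CC\setminus P$ are related by an admissible isotopy.

Each class has only finitely many iterated pullbacks rel.\ $P$, so $(g,P)$ has a
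finite attractor that is closed under pullback. Let $\Delta$ be a set of
real-analytic representatives of its classes. For each pullback of each
$\delta\in\Delta$, fix an admissible isotopy that takes it to a member of $\Delta$.
Call these finitely many isotopies \emph{basic}. There are $R>0$ and $\rho<1$ such
that their lifts under $g^n$ have size at most $R\rho^n$.

Choose pairwise disjoint closed round disks $U_z\subset\CC\setminus P$ centered at
the points $z\in Z$, and let $U$ be their union. Choose $\epsilon>0$ such that
every path of length at most $\epsilon$ starting at $z\in Z$ stays in the interior
of $U_z$. Finally, choose $J$ with $R\rho^J/(1-\rho)\le\epsilon/2$. Let $\Delta_J$
be the finite set of pullbacks of members of $\Delta$ under $g^J$. Define $\cN$ to
be the set of classes rel.\ $Q$ of the curves $\psi^{-1}(\zeta)$, where
$\zeta\in\Delta_J$ and $\psi$ is a homeomorphism supported in $U$ with
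$\psi(Z)\cap\zeta=\emptyset$.

We first check that $\cN$ is finite. As $\zeta$ is real-analytic, each set
$\operatorname{int}U_z\setminus\zeta$ has finitely many components. Suppose that
$\psi_1(z)$ and $\psi_2(z)$ lie in the same component for every $z\in Z$. There is
a homeomorphism $\chi$, supported in these components, with
$\chi\circ\psi_1=\psi_2$ on $Z$. The map $\psi_2^{-1}\circ\chi\circ\psi_1$ takes
$\psi_1^{-1}(\zeta)$ to $\psi_2^{-1}(\zeta)$. It is supported in $U$ and fixes $Z$,
so it is isotopic to the identity rel.\ $Q$ by the Alexander trick. Hence $\cN$ is
finite.

Now let $\gamma\subset\CC\setminus Q$ be a smooth curve. After replacing it by each
of its finitely many pullbacks under a suitable iterate, we may assume that an
admissible isotopy $\Phi^0$ takes $\gamma$ to a member of $\Delta$. Let $\gamma_n$
be a pullback of $\gamma$ under $g^n$ with $n\ge J$, and put
$\gamma_i=g^{n-i}(\gamma_n)$. Define $\Phi^i$ recursively as the lift of
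$\Phi^{i-1}$ under $g$, followed by the basic isotopy for the resulting image of
$\gamma_i$. Then $\Phi^i$ takes $\gamma_i$ to a member of $\Delta$.

The lift $(\phi_t)$ of $\Phi^{n-J}$ under $g^J$ takes $\gamma_n$ to some
$\zeta\in\Delta_J$. It is a concatenation of the lift of $\Phi^0$ under $g^n$ and
of lifts of basic isotopies under $g^{n-1},\dots,g^J$. So its size is at most
$\epsilon$ once $n$ exceeds a bound that depends only on $\gamma$.

For such $n$, the track of each $z\in Z$ stays in the interior of $U_z$. Choose an
isotopy $(\psi_t)$ that is supported in $U$, starts at the identity, and satisfies
$\psi_t=\phi_t$ on $Z$. Then $(\psi_t^{-1}\circ\phi_t)$ is an isotopy rel.\ $Q$ that
takes $\gamma_n$ to $\psi_1^{-1}(\zeta)$. Hence the class of $\gamma_n$ belongs to
$\cN$.
\end{proof}

\section{Applications and examples}\label{sec:appl}

\subsection{The conjecture for marked maps}

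\begin{corollary}
Let $g$ be a critically fixed anti-rational or rational map, a rational map with
at most three postcritical points, or a non-Latt\`es rational map with four
postcritical points. Then $(g,Q)$ has an FGCA for every finite forward-invariant
set $Q$ containing the postcritical set.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:3}, we may assume that $Q$ is the postcritical set. The
critically fixed cases are then Theorem~\ref{thm:2} and \cite{Hl}. A sphere with
at most three marked points has finitely many classes of curves. The case of four
points is the theorem of \cite{BDP}.
\end{proof}

\subsection{Periodic curves}
A curve is \emph{periodic} if it is homotopic to one of its pullbacks under some
iterate $f^n$, $n\ge1$. We call it an \emph{equator} of $f^n$ if, in addition, this
pullback is its entire preimage. Equators arise when an iterate is written as a
mating. Every periodic class belongs to the attractor, so Theorem~\ref{thm:2} has
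the following consequence.

\begin{corollary}
A critically fixed anti-rational map has only finitely many classes of periodic
curves. In particular, all of its iterates together have only finitely many
classes of equators.
\end{corollary}

The attractor can nevertheless contain curves that cross one edge many times. The
following family extends an example of degree $5$ from \cite[Sec.~11.1]{GH}.

\begin{proposition}
For each $d\ge4$, there is a realizable Schottky map $f$ of degree $d$ such that
$f^2$ has an equator that realizes its complexity and crosses one edge $d-3$
times.
\end{proposition}

\begin{proof}
Put $k=d-3$. Divide the unit circle into $d$ edges. Keep one edge $e$, and replace
each of the others by a thin digon that is symmetric about the circle. The inner
and outer faces share only $e$. So the result is an unobstructed reduced
topological Tischler graph with $d+1$ faces, and its Schottky map $f$ has degree
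$d$.

Choose points $p_1,\dots,p_k,q_1,\dots,q_{k+2}$ in this cyclic order on the circle,
with the $p_i$ on $e$ and with one $q_j$ in each digon. Join them by disjoint arcs
as follows, where $1\le j\le k$:
\begin{itemize}
\item inside the circle, join $p_{k+1-j}$ to $q_j$, and $q_{k+1}$ to $q_{k+2}$;
\item outside the circle, join $p_{k+1-j}$ to $q_{j+2}$, and $q_1$ to $q_2$.
\end{itemize}
We draw the arcs so that each digon is traversed once. The arcs through the $p_i$
link $q_j$ to $q_{j+2}$. They form one chain through the odd indices and one
through the even indices, and the two remaining arcs close these chains up to a
single curve $\gamma$. This curve has no backtracks and crosses $e$ exactly $k$
times.

For each face $F$, the map $f$ fixes $\partial F$ pointwise and sends $F$
homeomorphically onto $S^2\setminus\overline F$. So the arcs of $f^{-1}(\gamma)$ in
$F$ pair the points of $\gamma\cap\partial F$ in the same way as the arcs of
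$\gamma$ outside $\overline F$. Thus nothing changes in the digons, while the
patterns in the inner and outer faces are exchanged. Hence $f^{-1}(\gamma)$ is a
single curve, homotopic to the mirror image of $\gamma$ in the circle. By symmetry,
$f^{-2}(\gamma)$ is a single curve homotopic to $\gamma$.
\end{proof}

\begin{thebibliography}{BLMW}

\bibitem[BDP]{BDP} L.~Bartholdi, D.~Dudko, and K.~M. Pilgrim,
\emph{Correspondences on Riemann surfaces: (non-uniform) hyperbolicity and graph
attractors}, arXiv:2407.15548.

\bibitem[BLMW]{BLMW} J.~Belk, J.~Lanier, D.~Margalit, and R.~R. Winarski,
\emph{Recognizing topological polynomials by lifting trees}, Duke Math. J.
\textbf{171} (2022).

\bibitem[Bo]{Bo} F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de
dimension 3}, Ann. of Math. (2) \textbf{124} (1986), 71--158.

\bibitem[CEG]{CEG} R.~D. Canary, D.~B.~A. Epstein, and P.~Green, \emph{Notes on
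notes of Thurston}, in: Analytical and geometric aspects of hyperbolic space,
Cambridge Univ. Press, 1987.

\bibitem[CB]{CB} A.~J. Casson and S.~A. Bleiler, \emph{Automorphisms of surfaces
after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton Univ. Press, 2012.

\bibitem[GH]{GH} L.~Geyer and M.~Hlushchanka, \emph{Classification of critically
fixed anti-Thurston maps}, arXiv:2006.10788.

\bibitem[Hl]{Hl} M.~Hlushchanka, \emph{Tischler graphs of critically fixed rational
maps and their applications}, arXiv:1904.04759.

\bibitem[KP]{KP} J.~Kahn and I.~Park, \emph{Puncture-forgetting maps for measured
foliations and applications in Teichm\"uller space and complex dynamics},
arXiv:2607.27552.

\bibitem[LLM]{LLM} R.~Lodge, Y.~Luo, and S.~Mukherjee, \emph{Circle packings,
kissing reflection groups and critically fixed anti-rational maps},
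arXiv:2007.03558.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
Princeton Univ. Press, 2006.

\bibitem[Ne]{Ne} V.~Nekrashevych, \emph{Self-similar groups}, Amer. Math. Soc.,
2005.

\bibitem[Pi]{Pi} K.~M. Pilgrim, \emph{On the pullback relation on curves induced by
a Thurston map}, arXiv:2102.12402.

\bibitem[Sm]{Sm} Z.~Smith, \emph{Curve attractors for marked rational maps},
arXiv:2401.16636.

\bibitem[WZ]{WZ} S.~Wang and G.~Zhang, \emph{Polynomial curve systems are
exponentially decaying}, arXiv:2601.04871.

\bibitem[Wu]{Wu} P.~Wu, \emph{On the global curve attractor for polynomial gluing},
arXiv:2605.00633.

\end{thebibliography}
\end{document}
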